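\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rtop}{R_{\mathrm{top}}}

\begin{document}

\title{The Chow form and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's theorem that semi-log-canonical canonically polarized varieties and log-terminal polarized Calabi-Yau varieties are K-stable. Earlier proofs obtain the main inequality from the Hodge index theorem or from an asymptotic count of weights on the central fibre. We obtain it by applying the pigeonhole principle to one monomial of the Chow form. Non-normal varieties and test configurations are covered by the same computation.
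\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb{C}$. K-stability, introduced by Tian \cite{Tia97} and put in algebraic form by Donaldson \cite{Don02}, asks for the positivity of the \textit{Donaldson-Futaki invariants} of the equivariant degenerations of a polarized variety. These degenerations are called \textit{test configurations}.

In this paper a polarized variety $(X,L)$ is a reduced projective scheme of pure dimension $n\geq 1$ with an ample line bundle. It may be reducible. Our purpose is to give a simpler proof of the following theorem of Odaka \cite[Theorem 1.1]{Od12}.

\begin{Thm}[=Theorems \ref{thm.can} and \ref{thm.CY}]\label{main}
{\rm (i)} If $X$ is semi-log-canonical and $L=\cO_X(mK_X)$ with $m>0$, then $(X,L)$ is K-stable.

{\rm (ii)} If $X$ is log-terminal and $K_X$ is numerically trivial, then $(X,L)$ is K-stable for every polarization $L$.
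\end{Thm}

Li and Xu \cite{LX14} observed that test configurations which are trivial outside codimension two have vanishing invariant, so the definition of K-stability must count them as trivial. We use the definition so corrected \cite{Stp11}, which is the one Odaka adopted for his results in \cite{Od15}. Test configurations are not assumed to be normal.

For smooth $X$, the theorem is the algebraic counterpart of the existence of K\"ahler-Einstein metrics \cite{Aub76}, \cite{Yau78}. Its algebraic proofs start from the formula of Wang \cite{Wan12} and Odaka \cite{Od13}, which splits the invariant into a discrepancy term and a canonical divisor part. The sign of the former is a local matter. In case (i), the sign of the latter is the inequality
\begin{equation}\label{key}
(p^{*}L.\cM^{n})\ \geq\ \frac{n}{n+1}(\cM^{n+1}),
\end{equation}
where $\cM$ is the polarization of the compactified test configuration and $p$ is the rational projection to $X$. The main work is to prove (\ref{key}) and to decide when equality holds.

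Odaka \cite{Od12} does this on blow ups of flag ideals, using a polynomial identity, the Hodge index theorem and a case division by the dimension of the centre. Boucksom, Hisamoto and Jonsson use a Hodge index inequality and a characterization of the test configurations of norm zero \cite[Lemma 6.14, Theorem 7.9, section 9]{BHJ17}. Fujita \cite[sections 3, 4]{Fuj19} carries their result over to non-normal $X$ by partial normalization and gluing. Dervan \cite{Der16} identifies the difference of the two sides of (\ref{key}) with his minimum norm, up to a constant. Its positivity goes back to Lejmi and Sz\'ekelyhidi \cite[proof of Theorem 12]{LS15}, who estimate weights asymptotically on each component of the central fibre. The papers \cite{BHJ17}, \cite{Der16}, \cite{Fuj19} also prove uniform K-stability, which we do not consider.

Our argument is the following. The Chow form of $X$ is a polynomial in $n+1$ groups of variables, so each of its monomials has $n+1$ weights $\theta_0,\dots,\theta_n$. Counting the roots of a polynomial in one variable gives
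\[
(\cM^{n+1})=\max(\theta_0+\dots+\theta_n),\qquad
(p^{*}L.\cM^{n})=\max(\theta_1+\dots+\theta_n).
\]
The Chow form is symmetric in the groups up to sign. Hence (\ref{key}) says only that the least of $n+1$ numbers is at most their mean. The case of equality is read off from a linear factor of the top weight part. We need no flag ideals, Hodge index theorem, norms of test configurations or partial normalizations.

The first of these two identities is essentially Mumford's computation of the Chow weight \cite[section 2]{Mum77}, and the Chow weight of a general hyperplane section appears in \cite[Lemma 9]{LS15}. We know of no earlier use of the symmetry to prove (\ref{key}) or to treat its equality case (Lemma \ref{chow}). The other two ingredients are known. Proposition \ref{formula} is the Wang-Odaka formula with the normalization term of Ross and Thomas \cite[section 5]{RT07}. Lemma \ref{disc} is the usual discrepancy estimate (cf.\ \cite{Od12}, \cite[Proposition 4.11]{BHJ17}). We include their proofs, so that only textbook algebraic geometry is assumed.

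Section 2 contains the whole proof. In section 3 we note that, for $S_2$ total spaces, the invariant vanishes only on the trivial test configuration.

\section{K-stability of canonical models and of Calabi-Yau varieties}

We begin with the definitions. For the first, see \cite[Chapter 5]{Kol13}.

\begin{Def}\label{sing}
Suppose that $X$ is $S_2$, is smooth or nodal in codimension one, and that $K_X$ is $\mathbb{Q}$-Cartier. Let $Y$ be its normalization and $D\subset Y$ the reduced divisor over the nodes, so that $K_X$ pulls back to $K_Y+D$. Take a log resolution $g\colon W\to Y$ of $(Y,D)$ and write $K_W+\Gamma=g^{*}(K_Y+D)$. Then $X$ is \textit{semi-log-canonical} if all coefficients of $\Gamma$ are $\leq 1$, and \textit{log-terminal} if they are all $<1$.
\end{Def}

\begin{Def}
A \textit{test configuration} for $(X,L)$ consists of a flat projective $\Gm$-equivariant morphism $\cX\to\A^1$, a relatively ample linearized line bundle $\cL$, and an equivariant identification of $(\cX,\cL)$ over $\A^1\setminus\{0\}$ with $(X,L^{r})\times(\A^1\setminus\{0\})$ for some $r>0$. Here $\Gm$ acts trivially on $(X,L^r)$, and the coordinate $t$ of $\A^1$ has weight $-1$. It is \textit{almost trivial} if the birational map $X\times\A^1\dashrightarrow\cX$ is an isomorphism outside closed subsets of codimension at least two on both sides.
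\end{Def}

For $k\gg0$, the dimension and the total weight of $H^0(\cX_0,\cL^k)$ are polynomials
\[
P(k)=A_0k^n+A_1k^{n-1}+\cdots,\qquad w(k)=B_0k^{n+1}+B_1k^{n}+\cdots.
\]
The \textit{Donaldson-Futaki invariant} is $\DF(\cX,\cL):=A_1B_0-A_0B_1$. It agrees with that of \cite{Od12} up to a positive factor.

\begin{Def}
$(X,L)$ is \textit{K-stable} if $\DF(\cX,\cL)\geq0$ for all test configurations, with equality only for almost trivial ones.
\end{Def}

From now on $X$ is semi-log-canonical, $K_X\equiv\lambda L$ for some $\lambda\in\mathbb{Q}$, and $(\cX,\cL)$ is a test configuration. Gluing it to $(X,L^r)\times(\PP^1\setminus\{0\})$ gives a family $(\bar\cX,\bar\cL)$ over $\PP^1$. By flatness, $\bar\cX$ is reduced of pure dimension $n+1$. Let $\cY$ be its normalization and $\cM$ the pullback of $\bar\cL$.

Twisting the action on $\cL$ by a character adds a multiple of a fibre to $\bar\cL$ and a multiple of $kP(k)$ to $w(k)$, so it preserves $\DF$. Replacing $\cL$ by $\cL^c$ multiplies $\DF$ by $c^{2n}$. We may therefore assume that $\bar\cL$ is ample and $\cM$ is very ample. We rename $L^r$ as $L$, which preserves the sign of $\lambda$, and we also write $L$ for its pullback to $Y$.

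We have $\cY\setminus\cY_0=Y\times(\PP^1\setminus\{0\})$. Let $p\colon\cY\dashrightarrow Y$ be the projection and $\cD$ the closure of $D\times(\PP^1\setminus\{0\})$. The letter $E$ denotes an irreducible component of $\cY_0$. We call $E$ \textit{exceptional} if $\dim p(E)<n$. The smooth points of $\cY$ at which $p$ is defined form an open set $U$ whose complement has codimension at least two. The product structure off $\cY_0$ determines rational numbers $a_E$ with
\begin{equation}\label{aE}
K_{\cY/\PP^1}+\cD=p^{*}(K_Y+D)+\sum_E a_EE\qquad\text{on }U.
\end{equation}
Let $C$ be the intersection of $n$ general members of $|\cM|$. It is a smooth complete curve in $U$, possibly disconnected, and $(E.C)>0$ for all $E$. Put
\[
V:=(L^n),\qquad d:=(\cM^{n+1}),\qquad e:=(p^{*}L.C).
\]

Finally, let $F$ be a prime divisor on a reduced scheme $Z$ with normalization $\nu\colon Z'\to Z$. We write $\ell_F$ for the length of $\nu_*\cO_{Z'}/\cO_Z$ at the generic point of $F$. Taking $Z=\bar\cX$, we put
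\[
\delta:=\sum_{F\subset\cX_0}\ell_F\,(\cL^n.F)\ \geq 0.
\]

\begin{Prop}[cf.\ \cite{Wan12}, \cite{Od13}, \cite{RT07}]\label{formula}
{\rm (i)} We have
\[
\frac{2(n!)^2}{V}\DF(\cX,\cL)=2\delta+\sum_Ea_E(E.C)+\lambda\Bigl(e-\frac{n}{n+1}d\Bigr).
\]

{\rm (ii)} If $\delta=0$ and no $E$ is exceptional, then $(\cX,\cL)$ is almost trivial.
\end{Prop}

\begin{proof}
(i) Let $(Z,H)$ be a polarized variety of dimension $m$ with $\nu^*H$ very ample, and write $\chi(Z,H^k)=\alpha k^m/m!+\beta k^{m-1}/(m-1)!+\cdots$. Then $\alpha=(H^m)$ and
\begin{equation}\label{RR}
\beta=-\tfrac12(K_{Z'}.\nu^*H^{m-1})-\sum_F\ell_F\,(H^{m-1}.F).
\end{equation}
Indeed, the sum is the contribution of $\nu_*\cO_{Z'}/\cO_Z$, so we may assume that $Z$ is normal. Then $m-1$ general members of $|H|$ cut out a smooth curve $C'$ in the smooth locus. Taking $m-1$ successive differences of $\chi(Z,H^k)$ gives $\chi(\cO_{C'})=\beta-(m-1)\alpha/2$. Adjunction gives $-2\chi(\cO_{C'})=(K_Z.C')+(m-1)\alpha$, and (\ref{RR}) follows.

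The graded $\mathbb{C}[t]$-module $H^0(\cX,\cL^k)$ is free, with a basis $t^{-j_i}s_i$ where the $s_i$ form a basis of $H^0(X,L^k)$. So the direct image of $\bar\cL^k$ on $\PP^1$ is $\bigoplus\cO(j_i)$, and for $k\gg0$
\[
\chi(\bar\cX,\bar\cL^k)=\sum(j_i+1)=w(k)+P(k).
\]
Apply (\ref{RR}) to $X$ and to $\bar\cX$. A node has $\ell_F=1$ and two branches, and a fibre of $\cY\to\PP^1$ has degree $V$ on $C$. Hence
\begin{align*}
n!A_0&=V, & (n-1)!A_1&=-\tfrac12((K_Y+D).L^{n-1})=-\tfrac12\lambda V,\\
(n+1)!B_0&=d, & n!B_1&=-\tfrac12((K_{\cY/\PP^1}+\cD).C)-\delta.
\end{align*}
By (\ref{aE}), $((K_{\cY/\PP^1}+\cD).C)=\lambda e+\sum a_E(E.C)$. Substituting in $A_1B_0-A_0B_1$ gives (i).

(ii) As $\delta=0$, the local rings of $\cX$ at the generic points of $\cX_0$ are the rings $\cO_{\cY,E}$. As $E$ is not exceptional, $\cO_{\cY,E}$ dominates the local ring of $X\times\A^1$ at a generic point of $X\times\{0\}$. Both are discrete valuation rings of the same field, so they coincide. Every generic point of $X\times\{0\}$ occurs, because every component of $\cY$ meets $\cY_0$.
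\end{proof}

We turn to the first half of Theorem \ref{main}.

\begin{Thm}\label{thm.can}
If $X$ is semi-log-canonical and $K_X\equiv\lambda L$ with $\lambda>0$, then $(X,L)$ is K-stable.
\end{Thm}

Two lemmas give the signs of the last two terms in Proposition \ref{formula} (i). The first is the main point of the paper.

\begin{Lem}\label{chow}
We have $e\geq\frac{n}{n+1}d$, and the inequality is strict if some $E$ is exceptional.
\end{Lem}

\begin{proof}
Both $d$ and $e$ are sums over the connected components of $\cY$, so we may assume that $Y$ is irreducible. Put $\tau=1/t$. The subspace $H^0(\cY,\cM)$ of $H^0(Y,L)[\tau]$ is $\Gm$-stable, so it equals $\bigoplus_{j\geq0}\tau^jS_j$ for some subspaces $S_j\subset H^0(Y,L)$. These decrease with $j$, since $t$ is regular near $\cY_0$. Choosing a basis $s_0,\dots,s_N$ of $S_0$ adapted to them, we get integers $w_i\geq0$ with
\[
H^0(\cY,\cM)=\Bigl\{\sum_i u_i(\tau)s_i\ \Bigm|\ \deg u_i\leq w_i\Bigr\}.
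\]
As $\cM$ is very ample, the $s_i$ embed $Y$ in $\PP^N$. The sections $x_i:=\tau^{w_i}s_i$ generate $\cM$ where $t\neq\infty$, and they embed $\cY_0$ equivariantly in $\PP^N$.

Let $R(u^0,\dots,u^n)$ be the Chow form of $Y\subset\PP^N$ (see \cite[Chapter 3, section 2]{GKZ94}). It is the irreducible polynomial, unique up to a scalar, which vanishes exactly when the $n+1$ sections $\sum_iu^j_is_i$ have a common zero on $Y$. By uniqueness, permuting $u^0,\dots,u^n$ changes $R$ only by a scalar. At a general point of $\{R=0\}$ there is just one common zero, because $n+1$ general hyperplanes through a point of $Y$ have no other common point on $Y$.

Give the variable $u^j_i$ the weight $w_i$. For a monomial occurring in $R$, let $\theta_j$ be its weight in the variables $u^j$. We claim that
\begin{equation}\label{max}
d=\max(\theta_0+\dots+\theta_n),\qquad e=\max(\theta_1+\dots+\theta_n),
\end{equation}
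where the maxima are taken over the monomials of $R$.

Substitute for each $u^j_i$ a general polynomial in $\tau$ of degree $w_i$. Since the leading coefficients are general, $R(u(\tau))$ has degree $\max(\theta_0+\dots+\theta_n)$. The map $(\text{coefficients},\tau)\mapsto u(\tau)$ is smooth, being linear and surjective for each fixed $\tau$. So a general curve $u(\tau)$ misses any given subset of codimension two and, by generic smoothness, meets $\{R=0\}$ transversally. Thus the roots of $R(u(\tau))$ are simple and correspond bijectively to the common zeros on $\cY\setminus\cY_0$ of the sections $\sigma_j=\sum_iu^j_i(\tau)s_i$. These are $n+1$ general sections of $\cM$, so they have $d$ common zeros, none on $\cY_0$. This proves the first identity.

For the second, repeat the argument with $u^0$ a general \textit{constant} vector. The degree is now $\max(\theta_1+\dots+\theta_n)$. The sections $\sigma_1,\dots,\sigma_n$ cut out $C$, and $\sum_i u^0_i\,p^*s_i$ is a general member of a base point free system of degree $e$ on $C$. It has $e$ distinct zeros, none on $\cY_0$. This proves (\ref{max}).

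Now let $\Rtop$ be the sum of the terms of $R$ with $\theta_0+\dots+\theta_n=d$. By (\ref{max}) and the symmetry of $R$, every monomial of $\Rtop$ satisfies
\begin{equation}\label{pigeon}
e\ \geq\ d-\min_j\theta_j\ \geq\ d-\frac{d}{n+1}.
\end{equation}
This is the required inequality.

Suppose that equality holds. Then every monomial of $\Rtop$ has all $\theta_j$ equal to $d/(n+1)$. In particular, $\Rtop$ is weighted homogeneous in $u^0$ alone. We shall deduce that $\Gm$ acts trivially on every $E$.

The pairs $(y,u)$ with $y\in\cY$, $t(y)\neq\infty$ and $\sum_iu^j_ix_i(y)=0$ for all $j$ form a vector bundle over $\{t\neq\infty\}\subset\cY$. The polynomial $t^dR((t^{-w_i}u^j_i))$ vanishes on this bundle where $t\neq0$, hence everywhere. Setting $t=0$, we see that $\Rtop(u)=0$ whenever the hyperplanes $u^0,\dots,u^n$ have a common point on $\cY_0$.

If the fixed locus in $E$ had dimension less than $n$, general hyperplanes $u^1,\dots,u^n$ would meet $E$ at a point $y=(y_0:\dots:y_N)$ which is not fixed. By the preceding paragraph, the linear form $\sum_iy_iu^0_i$ would divide $\Rtop(\,\cdot\,,u^1,\dots,u^n)$, a nonzero weighted homogeneous polynomial in $u^0$. A factor of such a polynomial is weighted homogeneous. So all nonzero coordinates of $y$ would have the same weight, and $y$ would be fixed. Hence the action on $E$ is trivial.

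On the other hand, the action on an exceptional $E$ is not trivial. Indeed, take a rational function $f\neq0$ on $Y$ which is regular and zero at the generic point of $p(E)$. Put $c=\ord_E(p^*f)>0$ and $b=\ord_E(t)$. Then $t^{-c}(p^*f)^{b}$ restricts to a nonzero rational function on $E$ of weight $c\neq0$.
\end{proof}

\begin{Lem}\label{disc}
We have $a_E\geq0$ for every $E$. If $X$ is log-terminal and $E$ is exceptional, then $a_E>0$.
\end{Lem}

\begin{proof}
Take $(W,\Gamma)$ as in Definition \ref{sing}. The map $\cY\dashrightarrow W$ is defined at the generic point of $E$; let $T$ be the closure of the image of $E$. Near a general point of $T$, choose coordinates $z_1,\dots,z_n$ on $W$ with $\Gamma=\sum\gamma_i\{z_i=0\}$, where some $\gamma_i$ may be zero. Then $\ord_E(z_i)\geq0$. If $E$ is exceptional, we can arrange that $z_1$ vanishes on $T$: either $T$ lies in a component of $\Gamma$, or $\Gamma$ is zero near the chosen point and the coordinates are arbitrary.

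If $h$ is a local equation of $E$, the logarithmic differential of a nonzero rational function is a multiple of $dh/h$ plus a form regular at the generic point of $E$. Therefore
\[
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\wedge\frac{dt}{t}
\]
has at most a simple pole along $E$. Hence
\begin{align*}
a_E&=\ord_E(dz_1\wedge\dots\wedge dz_n\wedge dt)-\sum_i\gamma_i\ord_E(z_i)\\
&\geq\sum_i(1-\gamma_i)\ord_E(z_i)+(\ord_E(t)-1).
\end{align*}
All terms in the last line are nonnegative. In the log-terminal and exceptional case, the term with $i=1$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.can}]
By Lemmas \ref{chow} and \ref{disc}, the three terms in Proposition \ref{formula} (i) are nonnegative. If $\DF(\cX,\cL)=0$, then $\delta=0$ and $e=\frac{n}{n+1}d$. By Lemma \ref{chow} no $E$ is exceptional, so $(\cX,\cL)$ is almost trivial by Proposition \ref{formula} (ii).
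\end{proof}

\begin{Rem}
The proof of Lemma \ref{chow} does not use the hypothesis on $K_X$, and its simplest instance is $(Y,L)=(\PP^n,\cO(1))$. There $R$ is the determinant and $(\theta_0,\dots,\theta_n)$ runs over the permutations of $(w_0,\dots,w_n)$. So $e-\frac{n}{n+1}d$ is the mean of the $w_i$ minus the least of them.
\end{Rem}

The second half of Theorem \ref{main} does not need Lemma \ref{chow}.

\begin{Thm}\label{thm.CY}
If $X$ is log-terminal and $K_X\equiv0$, then $(X,L)$ is K-stable for every polarization $L$.
\end{Thm}

\begin{proof}
Here $\lambda=0$, so $\DF(\cX,\cL)$ is a positive multiple of $2\delta+\sum a_E(E.C)$. By Lemma \ref{disc} this is nonnegative, and it vanishes only if $\delta=0$ and no $E$ is exceptional. Proposition \ref{formula} (ii) completes the proof.
\end{proof}

\section{Test configurations with vanishing invariant}

The examples of Li and Xu disappear when the total space is $S_2$ (cf.\ \cite{Stp11}, \cite[section 3]{Fuj19}). For completeness we record the resulting form of Theorem \ref{main}.

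\begin{Cor}
Let $(X,L)$ be as in Theorem \ref{main}, and let $(\cX,\cL)$ be a test configuration whose total space is $S_2$, for instance normal. Then $\DF(\cX,\cL)>0$ unless $\cX$ is equivariantly isomorphic to $X\times\A^1$ with the trivial action on $X$.
\end{Cor}

\begin{proof}
If the invariant is not positive, $(\cX,\cL)$ is almost trivial. So the normalizations of $\cX$ and $X\times\A^1$ agree outside codimension two. On each component, their polarizations differ there by a multiple of the principal divisor $\{t=0\}$. Both normalizations are therefore the $\Proj$ of the same section ring. The graph of $X\times\A^1\dashrightarrow\cX$ is the image of this common normalization. Its two projections are thus finite, and they are isomorphisms outside codimension two. Since both targets are $S_2$, they are isomorphisms.
\end{proof}

\end{document}
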